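\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Entrywise transforms of sign regularity]{Entrywise transforms of sign regularity:\\ minors of one size suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudhury and Yadav classified the entrywise preservers of (strictly) sign regular matrices, extending the work of Belton--Guillot--Khare--Putinar on total positivity. These results constrain the minors of every size. We show that a single determinant already forces rigidity. Fix $k\geq4$, a sign pattern, and an open interval $I\subseteq(0,\infty)$, and let $f:I\to\R$ be any function. If $\det f[A]$ does not take both signs on the $k\times k$ strictly sign regular matrices with that pattern and with entries in $I$, then $f$ is constant or $f(x)=cx$. We obtain the complete classification for every $k\geq2$, in any number of variables, and for rectangular matrices. When zero entries are allowed, new step functions appear, and we find the exact values of $k$ for which they do. We also treat nonsingularity, and kernels of finite or infinite order.
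\end{abstract}

\subjclass[2020]{15B48 (primary); 15A15, 39B22 (secondary)}
\keywords{Sign regularity, total positivity, sign consistency, entrywise transform, Hadamard power}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper asks how much of the sign structure of a sign regular matrix can survive a nonlinear entrywise map. A real matrix is \textit{sign regular} (SR) if no two of its minors of the same size have opposite signs. It is \textit{strictly sign regular} (SSR) if in addition no minor vanishes. The \textit{totally non-negative} (TN) and \textit{totally positive} (TP) matrices are the cases in which all minors are non-negative or positive. Sign regularity goes back to Schoenberg's work on variation diminution~\cite{S30}; see \cite{Ando,FJ,GK,Karlin} for the general theory.

Entrywise preservers were first studied for positive semidefinite matrices. Schoenberg~\cite{S42} and Rudin~\cite{Rudin} characterized those that work in all dimensions, and Bouthat--Guillot~\cite{BG} recently gave a characterization in fixed dimension. For TN and TP matrices, Fallat--Johnson--Sokal~\cite{FJS} determined the powers that are preservers, and Belton--Guillot--Khare--Putinar~\cite{BGKP} found all preservers. Damase--Khare~\cite{DK} extended this to several variables. The work closest to ours is that of Choudhury--Yadav~\cite{CY}, who classified the preservers of SR and SSR matrices, both for a fixed sign pattern and for all patterns together.

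The classifications in \cite{BGKP,CY,DK} use the minors of different sizes in turn. The $1\times1$ and $2\times2$ minors show that the function is monotone, continuous, and a power. The $3\times3$ and $4\times4$ minors then determine the exponent. Here we impose a condition on the minors of just one size $k$, so none of these steps is available. We also allow the function to be defined on an arbitrarily small domain, and we assume no regularity.

\begin{defn}
Let $k,p\geq1$ be integers.
\begin{itemize}
\item[(i)] A \textit{sign pattern} is a sequence $\ep=(\ep_1,\ep_2,\ldots)$ in $\{\pm1\}$. A matrix is SSR$(\ep)$ if each of its $j\times j$ minors has sign $\ep_j$, for every $j$. It is SR$(\ep)$ if these minors are also allowed to vanish. We always take $\ep_1=1$; the other case follows on replacing $A$ by $-A$.
\item[(ii)] A matrix is \textit{$k$-sign consistent} if it does not have both a positive and a negative $k\times k$ minor (see \cite{GD,Karlin}).
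\item[(iii)] Fix $\Omega\subseteq(0,\infty)^p$ and sign patterns $\ep^{(1)},\ldots,\ep^{(p)}$. A tuple $\bA=(A_1,\ldots,A_p)$ of matrices of equal size is \textit{admissible} if each $A_\nu$ is SSR$(\ep^{(\nu)})$ and each point $\mathbf a_{ij}:=((A_1)_{ij},\ldots,(A_p)_{ij})$ lies in $\Omega$. For $F:\Omega\to\R$ we put $F[\bA]:=(F(\mathbf a_{ij}))$.
\item[(iv)] We write $J$ for a matrix of ones, and $A^{\circ\alpha}:=(a_{ij}^\alpha)$.
\end{itemize}
\end{defn}

Our first main result concerns strictly sign regular matrices.

\begin{utheorem}\label{TA}
Let $m,n\geq k\geq2$ with $(m,n)\neq(k,k)$. Fix sign patterns $\ep^{(1)},\ldots,\ep^{(p)}$ and a non-empty connected open set $\Omega\subseteq(0,\infty)^p$. For an arbitrary function $F:\Omega\to\R$, the following are equivalent.
\begin{itemize}
\item[(1)] $F[\bA]$ is $k$-sign consistent for every admissible $m\times n$ tuple $\bA$.
\item[(2)] $\det F[\bA]$ does not take both signs on the admissible $k\times k$ tuples.
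\item[(3)] Either $F$ is constant, or it has the following form for some $c\neq0$.
\begin{itemize}
\item[(a)] For $k=2$: $F(x)=c\,x_1^{\alpha_1}\cdots x_p^{\alpha_p}$, where the numbers $\alpha_\nu\ep_2^{(\nu)}$ are not all zero, and are all non-negative or all non-positive.
\item[(b)] For $k=3$: $F(x)=c\,x_\nu^\alpha$ for some $\nu$ and some $\alpha\neq0$ such that $\ep^{(\nu)}_2\ep^{(\nu)}_3(\alpha-1)\geq0$.
\item[(c)] For $k\geq4$: $F(x)=c\,x_\nu$ for some $\nu$.
\end{itemize}
\end{itemize}
\end{utheorem}

Take $p=1$ and $\Omega=(0,\infty)$. A preserver of SSR$(\ep)$ matrices satisfies (2) for every available size $k$, so \cite[Theorem~B]{CY} follows once the signs of $c$ and $\alpha$ are read off from the smallest minors. Condition (1) is much weaker than preservation. It involves one input pattern and one size of minors, the minors may vanish, and their sign may depend on $\bA$. To our knowledge the theorem is new already for TP matrices and power functions. For example, for every $k\geq4$ and every real $\alpha\notin\{0,1\}$, the determinant of $A^{\circ\alpha}$ takes both signs on the $k\times k$ matrices of \textit{each} class SSR$(\ep)$.

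Next we allow zero entries. The answer now depends on
\[
r=r(\ep):=\sup\{j:\ \ep_i=\ep_2^{\,i(i-1)/2}\text{ for all }i\leq j\}\in\{2,3,\ldots,\infty\}.
\]
If $\ep_2=1$, then $r$ is the length of the initial run of positive signs in $\ep$. In all cases, $r=2$ if and only if $\ep_2\neq\ep_3$.

\begin{utheorem}\label{TB}
Let $m,n\geq k\geq2$ with $(m,n)\neq(k,k)$, let $\ep$ be a sign pattern, and let $0<\rho\leq\infty$. For an arbitrary function $f:[0,\rho)\to\R$, the following are equivalent.
\begin{itemize}
\item[(1)] $f[A]$ is $k$-sign consistent for every $m\times n$ SR$(\ep)$ matrix $A$ with entries in $[0,\rho)$.
\item[(2)] One of the following holds.
\begin{itemize}
\item[(a)] $f$ is constant.
\item[(b)] $f(x)=cx^\alpha$ with $c\neq0$ and $\alpha>0$, where $\ep_2\ep_3(\alpha-1)\geq0$ if $k=3$, and $\alpha=1$ if $k\geq4$.
\item[(c)] $f(x)=c\sgn(x)$ with $c\neq0$, and either $k=2$ or $k\geq2r-1$.
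\item[(d)] $f$ is constant on $(0,\rho)$, the value $f(0)$ is arbitrary, and $k\geq2r+1$.
\end{itemize}
\end{itemize}
The same list describes the functions for which $\det f[A]$ does not take both signs on the $k\times k$ SR$(\ep)$ matrices with entries in $[0,\rho)$, except that the case $k=2r-1\geq5$ must be removed from \textup{(c)}.
\end{utheorem}

Imposing the last condition for all sizes at once recovers \cite[Theorem~A]{CY}. The signum function found there for $\ep_2\neq\ep_3$ is the case $r=2$ of (c).

The one size left out of the classification of SSR preservers in \cite[Theorem~D]{CY} is $2\times2$. It is treated in \cite[Lemma~3.11]{CY} under a surjectivity assumption. That problem is mainly about nonsingularity, which we study in every dimension.

\begin{utheorem}\label{TC}
Let $k\geq2$, let $\ep$ be a sign pattern, and let $I\subseteq(0,\infty)$ be an open interval. Suppose $f:I\to\R$ has the intermediate value property. Then $f[A]$ is nonsingular for every $k\times k$ SSR$(\ep)$ matrix $A$ with entries in $I$ if and only if $f$ is one of the non-constant functions in Theorem~\ref{TA}\textup{(3)} with $p=1$. For no $k$ can the intermediate value property be replaced by strict monotonicity.
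\end{utheorem}

In particular, such an $f$ sends all $2\times2$ SSR matrices with entries in $I$ to SSR matrices if and only if $f(x)=cx^\alpha$ with $c\alpha\neq0$.

Finally, let $X,Y\subseteq\R$ and $1\leq\ell\leq\infty$. A kernel $K:X\times Y\to\R$ is SSR$(\ep)$ \textit{of order $\ell$} if each minor $\det(K(x_a,y_b))_{a,b=1}^j$, with $j\leq\ell$ and increasing $x_a$ and $y_b$, has sign $\ep_j$.

\begin{utheorem}\label{TD}
Let $X,Y\subseteq\R$ each have at least $k\geq2$ elements, and let $F:(0,\infty)^p\to\R$ be any function. Fix sign patterns $\ep^{(\nu)}$ and orders $1\leq\ell_\nu\leq\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] The $k\times k$ minors of $F\circ(K_1,\ldots,K_p)$ do not take both signs, as each $K_\nu$ runs over the SSR$(\ep^{(\nu)})$ kernels of order $\ell_\nu$ on $X\times Y$.
\item[(2)] $F$ is as in Theorem~\ref{TA}\textup{(3)}, and does not depend on any $x_\nu$ with $\ell_\nu<k$.
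\end{itemize}
\end{utheorem}

Two totally ordered sets with at least two elements each that carry an SSR kernel of order $2$ embed in $\R$, through ratios of two rows or two columns. So little is lost by working inside $\R$. The classification of TP transforms in \cite[Theorem~1.6(4)]{DK} assumes that all input orders are finite whenever $X,Y$ are infinite and the output order is finite. Theorem~\ref{TD} removes this assumption, provided the input classes are non-empty.

\begin{rem}
The hypotheses of Theorem~\ref{TA} cannot be dropped. Condition (1) is vacuous for $(m,n)=(k,k)$, and Theorem~\ref{TB} shows that boundary points behave differently. To see that connectedness matters, let $f$ be $0$ on $(1,2)$ and $1$ on $(100,200)$, and let $\ep_2=1$. For admissible $A$, the mixed differences $s_{ij}+s_{i+1,j+1}-s_{i,j+1}-s_{i+1,j}$ of $S=f[A]$ are non-negative integers with sum at most $2$. Hence $S$ has rank at most $4$, and (1) holds for all $k\geq5$.

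We do not treat zero entries when $p\geq2$, nor do we parametrize the irregular functions that Theorem~\ref{TC} excludes.
\end{rem}

\subsection*{Organization of the paper}
Section~\ref{S2} proves Theorem~\ref{TA}, first for power functions and then in general. Section~\ref{S3} studies the zero patterns of SR matrices and proves Theorem~\ref{TB}. Theorems~\ref{TC} and~\ref{TD} are proved in Section~\ref{S4}.

\section{Entrywise transforms of strictly sign regular matrices}\label{S2}

We start with some standard facts, used throughout.

\begin{rem}\label{Rbasic}
Let $\ep$ be a sign pattern.
\begin{itemize}
\item[(i)] The SSR$(\ep)$ matrices of a given size form an open set. By the Cauchy--Binet formula, this set is stable under multiplication on either side by nonsingular TN matrices, including positive diagonal ones.
\item[(ii)] Transposition preserves SR$(\ep)$ and SSR$(\ep)$. So in Theorems~\ref{TA} and~\ref{TB} we may and do assume that $m\geq k+1$.
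\item[(iii)] Reversing the order of the columns multiplies every $j\times j$ minor by $(-1)^{j(j-1)/2}$. This commutes with entrywise maps, and changes neither $\ep_2\ep_3$ nor $r(\ep)$. So in one variable we may assume $\ep_2=1$.
\item[(iv)] A matrix remains SR$(\ep)$ if we insert a zero row or column, or repeat a row or column next to itself.
\end{itemize}
\end{rem}

\begin{theorem}[Gantmacher--Krein \cite{GK}; see {\cite[Theorem 2.7]{Ando}}]\label{Tdense}
Every SR$(\ep)$ matrix is a limit of SSR$(\ep)$ matrices.
\end{theorem}

\subsection{Entrywise powers}

We first show that the functions listed in Theorem~\ref{TA} have the required property. For $k=3$ and $\alpha>0$ this is \cite[Theorem~2.3]{CY}, proved there by Descartes' rule of signs. The argument below also covers $\alpha<0$.

\begin{lemma}\label{Lsuff}
Let $F$ be a non-constant function in Theorem~\ref{TA}\textup{(3)}, and let $\bA$ be an admissible $k\times k$ tuple. Then $\det F[\bA]\neq0$. If $F$ depends on $x_\nu$, the sign of this determinant is that of $\alpha_\nu\ep_2^{(\nu)}$ for $k=2$, and that of $c^k\ep_k^{(\nu)}$ for $k\geq3$.
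\end{lemma}

\begin{proof}
For $k=2$, the cross ratio $a_{11}a_{22}/(a_{12}a_{21})$ of $F[\bA]$ is the product of the $\alpha_\nu$th powers of the cross ratios of the $A_\nu$, which gives the claim. The case $k\geq4$ is clear.

Let $k=3$. Drop the index $\nu$, and assume $\ep_2=1$. After scaling rows and columns,
\begin{equation}\label{E3}
A=\begin{pmatrix}a&1&b\\1&1&1\\b'&1&a'\end{pmatrix},\qquad \det A=(a-1)(a'-1)-(1-b)(1-b'),
\end{equation}
with $a,a'>1>b,b'>0$. Put $\phi(x):=\int_0^1(1+s(x-1))^{\alpha-1}\,ds$, so that $x^\alpha-1=\alpha(x-1)\phi(x)$. Then
\begin{equation}\label{Ephi}
\alpha^{-2}\det A^{\circ\alpha}=\phi(a)\phi(a')(a-1)(a'-1)-\phi(b)\phi(b')(1-b)(1-b').
\end{equation}
The function $\phi$ is positive and continuous, with $\phi(1)=1$. It is strictly increasing if $\alpha>1$, and strictly decreasing if $\alpha<1$. Hence \eqref{Ephi} is at least $\det A$ for $\alpha\geq1$, and at most $\det A$ for $\alpha\leq1$. Since $\ep_3(\alpha-1)\geq0$, it has sign $\ep_3$.
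\end{proof}

To exclude the other powers we use matrices close to $J$, as in \cite{FH,FJS,CY}. Perturbing $J$ at several scales lets us handle every size and every sign pattern at once.

\begin{prop}\label{Ppower}
Suppose $F(x)=c\,x_1^{\alpha_1}\cdots x_p^{\alpha_p}$, with real exponents, satisfies Theorem~\ref{TA}\textup{(1)}. Then it satisfies Theorem~\ref{TA}\textup{(3)}.
\end{prop}

\begin{proof}
Suppose $F$ is not as in (3). We may take $c=1$, and regard $F$ as defined on $(0,\infty)^p$. We construct $(k+1)\times k$ SR$(\ep^{(\nu)})$ matrices $A_\nu(t)$, tending to $J$ as $t\to0^+$, such that $F[\bA(t)]$ has $k\times k$ minors of both signs for all small $t$. This suffices. Indeed, multiply each $A_\nu(t)$ by the $\nu$th coordinate of a fixed point of $\Omega$, repeat rows and columns to reach size $m\times n$, and apply Theorem~\ref{Tdense}. By continuity of $F$, the resulting admissible tuple violates (1). Any matrix $A_\nu$ not specified below is $J$.

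\smallskip\noindent\textbf{Case 1.} $k=2$. There are $\nu,\mu$ with $\alpha_\nu\ep_2^{(\nu)}>0>\alpha_\mu\ep_2^{(\mu)}$. Let $A_\nu$ and $A_\mu$ have first columns of ones, and second columns
\[
(1,\ 1+\ep_2^{(\nu)}t,\ 1+\ep_2^{(\nu)}t)^T\quad\text{and}\quad(1,\ 1,\ 1+\ep_2^{(\mu)}t)^T.
\]
The minor of $F[\bA]$ on rows $\{1,2\}$ is positive, and the one on rows $\{2,3\}$ is negative.

\smallskip\noindent\textbf{Case 2.} $k=3$ and $F(x)=x_\nu^\alpha$. Drop the index $\nu$ and assume $\ep_2=1$, so that $\alpha\neq0$ and $\ep_3(\alpha-1)<0$. Let
\[
A(t):=\begin{pmatrix}1+t&1&1-t\\1&1&1\\1-t&1&1+t\\1-2t&1&1+2t+\ep_3t/2\end{pmatrix}.
\]
The first column decreases and the third increases, so all $2\times2$ minors are positive. Without the term $\ep_3t/2$ the matrix has rank $2$, so each $3\times3$ minor is zero or has sign $\ep_3$. By \eqref{Ephi}, the minors of $A(t)^{\circ\alpha}$ on rows $\{1,2,3\}$ and $\{1,2,4\}$ are
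\[
\alpha^2t^2\bigl(\phi(1+t)^2-\phi(1-t)^2\bigr)\quad\text{and}\quad\alpha^2t^2\bigl(\ep_3/2+o(1)\bigr).
\]
They have the signs of $\alpha-1$ and $\ep_3$, which are opposite.

\smallskip\noindent\textbf{Case 3.} It remains to treat the following two situations:
\begin{itemize}
\item[(i)] $k\geq4$ and $F(x)=x_\nu^\alpha$ with $\alpha\notin\{0,1\}$;
\item[(ii)] $k\geq3$, and $\alpha:=\alpha_\nu$ and $\beta:=\alpha_\mu$ are non-zero for some $\nu\neq\mu$.
\end{itemize}
Write $\ep=\ep^{(\nu)}$. Let $u=(1,\ldots,k+1)^T$ and $v=(1,\ldots,k)^T$, with entrywise powers $u^j$ and $v^j$. Let $e$ denote the second standard basis vector of either space. For $0\leq j\leq k-2$ put $P_j:=u^j$ and $Q_j:=v^j$, except that in situation (i) we put
\[
P_2:=u^2+\delta e,\qquad Q_2:=v^2+\delta e.
\]
Fix $\delta\in(0,1)$ so small that, for every $j\leq k-1$, all $j\times j$ minors of $[P_0,\ldots,P_{j-1}]$ and $[Q_0,\ldots,Q_{j-1}]$ are positive. This is possible because for $\delta=0$ they are Vandermonde determinants.

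Choose $1=w_1<\cdots<w_{k-2}<\gamma<2$, and define
\[
A_\nu(t):=\sum_{j=0}^{k-2}t_jP_jQ_j^T,\qquad t_0:=1,\quad t_j:=\ep_j\ep_{j+1}t^{w_j}\quad(j\geq1).
\]
This matrix has rank $k-1$. For $j\leq k-1$, the Cauchy--Binet formula shows that the dominant term of each $j\times j$ minor is a positive multiple of $t_0t_1\cdots t_{j-1}$, which has sign $\ep_j$. So $A_\nu(t)$ is SR$(\ep)$ for small $t$.

In situation (i), set
\[
P_{k-1}:=u^2,\qquad Q_{k-1}:=v^2,\qquad\tau:=\tbinom{\alpha}{2}t^2.
\]
In situation (ii), set
\[
P_{k-1}:=u+\delta e,\qquad Q_{k-1}:=v+\delta e,\qquad\tau:=\beta\ep_2^{(\mu)}t^\gamma,
\]
and let $A_\mu(t):=J+\ep_2^{(\mu)}t^\gamma P_{k-1}Q_{k-1}^T$. This matrix has rank $2$, and it is SR$(\ep^{(\mu)})$ because $P_{k-1}$ and $Q_{k-1}$ are increasing.

Put $P:=[P_0,\ldots,P_{k-1}]$ and $Q:=[Q_0,\ldots,Q_{k-1}]$. In both situations, the binomial expansion gives
\begin{equation}\label{Eexp}
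F[\bA(t)]=PDQ^T+o(|\tau|),\qquad D:=\diag(1,\alpha t_1,\ldots,\alpha t_{k-2},\tau).
\end{equation}
For a set $I$ of $k$ rows, column operations give
\[
\det P_I=\kappa\det[u^0,\ldots,u^{k-2},e]_I,
\]
where $\kappa=-\delta$ in (i) and $\kappa=\delta$ in (ii). Expanding along the last column, we see that these determinants are non-zero and of opposite signs for $I=\{1,\ldots,k\}$ and $I=\{2,\ldots,k+1\}$. In the same way $\det Q\neq0$. For small $t$, each diagonal entry of $D$ has absolute value at least $|\tau|$. So by \eqref{Eexp}, the minor of $F[\bA(t)]$ on either row set $I$ equals
\[
\det P_I\,\det Q\,\det\bigl(D+o(|\tau|)\bigr)=\det P_I\,\det Q\,\det D\cdot(1+o(1)).
\]
These two minors have opposite signs.
\end{proof}

\subsection{General entrywise transforms}

We now reduce an arbitrary $F$ to a product of powers. The idea is that two adjacent proportional rows can be interchanged without destroying sign regularity, while the interchange reverses the sign of a determinant. Such matrices lie only on the boundary of SSR$(\ep)$, so we need a substitute for continuity. It is provided by an observation of Blumberg~\cite{Blumberg}.

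Let $U\subseteq\R^p$ be open and $g:U\to\R$. Call $z\in U$ a \textit{good point} if, for every $\eta>0$, the set $\{x\in U:|g(x)-g(z)|<\eta\}$ is dense in some neighborhood of $z$.

\begin{lemma}[Blumberg]\label{Lgood}
For every function $g:U\to\R$, the good points are dense in $U$.
\end{lemma}

\begin{proof}
For each open interval $W$ with rational endpoints, the closure of $g^{-1}(W)$ in $U$ has nowhere dense boundary. A point lying on none of these countably many boundaries is good. Now apply Baire's theorem.
\end{proof}

For the rest of this section, let $U:=\log\Omega$ and $g(x):=F(e^x)$, where $\log$ and $\exp$ act coordinatewise.

\begin{prop}\label{Pfe}
Suppose $F$ is non-constant and satisfies Theorem~\ref{TA}\textup{(1)}. Then there is $\delta>0$ such that
\begin{equation}\label{Efe}
g(z)g(y+h)=g(z+h)g(y)
\end{equation}
whenever $z$ is a good point, $|h|<\delta$, and $z+h,\ y,\ y+h\in U$.
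\end{prop}

\begin{proof}
Since $U$ is connected, there is $x_0\in U$ such that $g$ is non-constant on every neighborhood of $x_0$. Choose $\delta$ so that the ball $B(x_0,\delta)$ lies in $U$. Take $z,y,h$ as in the statement, and suppose that
\[
\Delta:=g(z)g(y+h)-g(z+h)g(y)\neq0.
\]
Let $\mathcal S$ be the set of $m\times n$ arrays $X=(x_{ij})$, with $x_{ij}\in\R^p$, such that for each $\nu$ the matrix $A_\nu$ of $\nu$th coordinates of $(e^{x_{ij}})$ is SSR$(\ep^{(\nu)})$. The set $\mathcal S$ is open, and it is invariant under $x_{ij}\mapsto x_{ij}+u_i+v_j$. By Theorem~\ref{Tdense} applied to $J$, it contains arrays arbitrarily close to $0$.

\smallskip\noindent\textbf{Step 1.} \textit{Placing the entries.} Put $v_2:=h$, and $v_j:=0$ for $j\neq2$. Take $(c_{ij})\in\mathcal S$ close to $0$, and set $x_{ij}:=c_{ij}-c_{2j}+u_i+v_j$, where
\[
u_1=u_3:=z,\qquad u_2:=y,\qquad u_i:=x_0-c_{i,i-1}+c_{2,i-1}\quad(4\leq i\leq k+1),
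\]
and $u_i:=x_0$ for $i>k+1$. Then $X\in\mathcal S$, its second row is exactly $(y+v_j)_j$, and $x_{i,i-1}=x_0$ for $4\leq i\leq k+1$. Every other entry is close to one of $z$, $z+h$, $x_0$, $x_0+h$. So all entries lie in $U$ if $(c_{ij})$ is small enough.

\smallskip\noindent\textbf{Step 2.} \textit{Making a determinant non-zero.} Let $D$ be the determinant of the $k\times k$ matrix whose rows, for $1\leq j\leq k$, are
\[
(g(z+v_j))_j,\quad(g(y+v_j))_j,\quad(g(x_{4j}))_j,\quad\ldots,\quad(g(x_{k+1,j}))_j.
\]
If $k=2$, then $D=\Delta$. In general $D$ is affine in each of the $k-2$ diagonal entries $g(x_{i,i-1})$, and the coefficient of their product is $\Delta\neq0$. As $\mathcal S$ is open, the points $x_{i,i-1}$ may be moved independently in a neighborhood of $x_0$, on which $g$ takes at least two values. A non-zero polynomial that is affine in each variable cannot vanish on a product of two-point sets. So we can arrange that $D\neq0$, and we fix such an $X$.

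\smallskip\noindent\textbf{Step 3.} \textit{Collapsing the first three rows.} In each matrix $A_\nu$, replace the first three rows $a_1,a_2,a_3$ by $ta_1+a_2,\ a_2,\ a_2+ta_3$, where $t>0$. This is left multiplication by a product of two nonsingular non-negative bidiagonal matrices, so we stay in $\mathcal S$. Next rescale rows $1$ and $3$ so that $x_{12}=x_{32}=z+h$. As $t\to0^+$, all the other entries of these two rows of $X$ tend to $z$. The remaining rows do not change.

Let $\eta>0$. The set $E:=\{x\in U:|g(x)-g(z)|<\eta\}$ is dense in an open neighborhood of $z$. For small $t$, the entries $x_{1j},x_{3j}$ with $j\neq2$ lie in this neighborhood. Since $\mathcal S$ is open, we can move all of them into $E$ without leaving $\mathcal S$. We obtain an admissible tuple $\bA$. The minors of $F[\bA]$ on the first $k$ columns, and on the rows $\{1,2,4,\ldots,k+1\}$ and $\{2,3,4,\ldots,k+1\}$, are
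\[
D+O(\eta)\quad\text{and}\quad-D+O(\eta).
\]
The implied constants depend only on the array fixed in Step 2. For small $\eta$ this contradicts (1).
\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{TA}]
Lemma~\ref{Lsuff} gives (3)$\implies$(2). Also (2)$\implies$(1), because submatrices of admissible tuples are admissible. Now assume (1), with $F$ non-constant, and take $\delta$ from Proposition~\ref{Pfe}.

Choose $y\in U$ with $g(y)\neq0$. By Lemma~\ref{Lgood}, there is a good point $z$ so close to $y$ that $h:=y-z$ satisfies $|h|<\delta$ and $y+h\in U$. Then \eqref{Efe} reads $g(z)g(y+h)=g(y)^2$, so $g(z)\neq0$. Fix this $z$, shrink $\delta$ so that $B(z,\delta)\subseteq U$, and put $\chi(h):=g(z+h)/g(z)$ for $|h|<\delta$. By \eqref{Efe},
\begin{equation}\label{Echi}
g(x+h)=\chi(h)g(x)\qquad(x,\ x+h\in U,\ |h|<\delta).
\end{equation}
Taking $x=z+h'$ gives $\chi(h+h')=\chi(h)\chi(h')$ when $h,h',h+h'\in B(0,\delta)$. In particular $\chi(h)\chi(-h)=1$ and $\chi(h)=\chi(h/2)^2$, so $\chi>0$. Thus $\log\chi$ is additive on a ball. It extends to an additive map $L:\R^p\to\R$, given by $L(h):=N\log\chi(h/N)$ for any large integer $N$. By \eqref{Echi}, $ge^{-L}$ is locally constant on the connected set $U$. Hence $g=ce^L$ with $c\neq0$.

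The closure of the graph of $L$ is a real linear subspace of $\R^{p+1}$ that projects onto $\R^p$. So either $L$ is linear or its graph is dense. Suppose the graph is dense. The admissible tuples form a non-empty open set, so every $m\times n$ matrix with positive entries is a limit of matrices $c^{-1}F[\bA]$ with $\bA$ admissible. Some positive matrix has $k\times k$ minors of both signs: take one whose leading $(k+1)\times k$ block has rows $b_1,b_2,b_1,b_3,\ldots,b_k$, with $b_1,\ldots,b_k$ independent. This contradicts (1).

Therefore $L$ is linear and $F(x)=c\,x_1^{\alpha_1}\cdots x_p^{\alpha_p}$. Proposition~\ref{Ppower} now gives (3).
\end{proof}

\section{Entrywise transforms of sign regular matrices with zero entries}\label{S3}

Throughout this section $\ep_2=1$, as Remark~\ref{Rbasic}(iii) permits. Thus every TN matrix of rank at most $r=r(\ep)$ is SR$(\ep)$, and $\ep_{r+1}=-1$ if $r$ is finite. We call the $0$--$1$ matrix $\sgn[A]$ the \textit{support} of $A$. We need the following description of supports.

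\begin{theorem}[{\cite[Theorem 1.6.4]{FJ}}]\label{Techelon}
Suppose $A$ has no zero row or column, and its $1\times1$ and $2\times2$ minors are non-negative. Then the non-zero entries of row $i$ occupy an interval $[l_i,u_i]$ of columns, and the sequences $(l_i)$ and $(u_i)$ are non-decreasing.
\end{theorem}

\begin{lemma}\label{Lrank}
Let $r<\infty$, and let $S$ be the support of an SR$(\ep)$ matrix $A$. Then $S$ has rank at most $2r-1$, and its non-zero minors of size $2r-1$ are all equal.
\end{lemma}

\begin{proof}
Delete the zero rows and columns, and apply Theorem~\ref{Techelon}. Suppose $u_i$ takes $r+1$ distinct values. Choose one row for each value, together with the corresponding columns $u_i$. This gives a triangular submatrix of $A$ with positive diagonal, contradicting $\ep_{r+1}=-1$. The same applies to $l_i$.

So each sequence changes value at most $r-1$ times, and the rows of $S$ form at most $2r-1$ blocks of consecutive equal rows. By transposition the same is true of the columns. This bounds the rank. A non-zero minor of size $2r-1$ uses exactly one row and one column from each block, and its value does not depend on the choices.
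\end{proof}

The next lemma shows that these bounds are sharp.

\begin{lemma}\label{Lpatterns}
The following matrices exist.
\begin{itemize}
\item[(1)] For each $j\leq2r-1$, a $j\times j$ SR$(\ep)$ matrix with nonsingular support.
\item[(2)] For $3\leq r<\infty$, two square SR$(\ep)$ matrices of size $2r-1$ whose supports have determinants of opposite signs.
\item[(3)] For $3\leq k\leq2r-2$, a $(k+1)\times k$ SR$(\ep)$ matrix whose support is not $k$-sign consistent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a $0$--$1$ matrix whose rows are indicators of intervals with non-decreasing endpoints. Then $(z_{ij}q^{ij})$ is TN for large $q$. Indeed, if a square submatrix has a zero on its diagonal, then the whole block to the lower left or to the upper right of that entry vanishes, and the determinant is zero. Otherwise the diagonal term strictly dominates as $q\to\infty$, by the rearrangement inequality.

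Fix an integer $2\leq s\leq r$. Consider a lattice path $(a_0,b_0)=(1,1),(a_1,b_1),\ldots$ in the region $1\leq a\leq b\leq s$, in which each step raises either $a$ or $b$ by one. Take a TN matrix with $s$ columns whose rows are supported on the intervals $[a_i,b_i]$. Multiply it by a TN matrix of size $s\times(2s-1)$ whose $j$th row is supported on $[j,j+s-1]$. The product is TN of rank at most $s$, hence SR$(\ep)$. The rows of its support are
\[
R_i=\text{the indicator of }[a_i,\ b_i+s-1].
\]
A step $a\to a+1$ subtracts the unit vector $e_a$ from the row, and a step $b\to b+1$ adds $e_{b+s}$. So different steps change different columns, and column $s$ consists of ones.

(1) Choose $s$ with $j\leq2s-1$, and a path ending at $(s,s)$. The determinant of the support equals that of the matrix with rows $R_0,\ R_1-R_0,\ R_2-R_1,\ldots$, which is $\pm1$. A nonsingular matrix has nonsingular submatrices of every smaller size.

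(2) Take $s=r$, and two paths to $(s,s)$ that begin with the steps $b,b,a,a$ and $b,a,b,a$ and then agree. Their matrices of differences are related by one row interchange.

(3) Take $s=\lceil k/2\rceil+1\leq r$, and a path of $k$ steps beginning with $b,b,a$. Keep only the $k$ columns that change. The resulting support has rank $k$. Let $M_i$ be its minor with row $R_i$ omitted. Then $\lambda_i:=(-1)^iM_i$, for $0\leq i\leq k$, is a non-zero vector annihilating the columns. The column changed at step $j$ gives
\[
\sum_{i\geq j}\lambda_i=0\quad\text{for a $b$-step},\qquad\sum_{i<j}\lambda_i=0\quad\text{for an $a$-step}.
\]
The total $\sigma:=\sum_i\lambda_i$ is non-zero, since otherwise all partial sums would vanish. The first three steps give $\lambda_0=\sigma$, $\lambda_1=0$, and $\lambda_2=-\sigma$. Hence $M_0=-M_2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Write $(1')$ for the condition that $\det f[A]$ does not take both signs on the $k\times k$ SR$(\ep)$ matrices with entries in $[0,\rho)$. Clearly $(1')\implies(1)$.

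We first check the listed functions. Constants satisfy $(1')$. So do the powers in (b), by Lemma~\ref{Lsuff}, Theorem~\ref{Tdense}, and continuity. Letting $\alpha\to0^+$ shows that $c\sgn(x)$ satisfies $(1')$ when $k=2$, and when $k=3$ and $r=2$. By Lemma~\ref{Lrank}, it satisfies (1) when $k=2r-1$, and $(1')$ when $k\geq2r$. In case (d), $f[A]$ is a linear combination of $J$ and $\sgn[A]$. Its rank is then at most $2r<k$, so $(1')$ holds.

Conversely, assume (1), and put $c_0:=f(0)$. By Theorem~\ref{TA}, the restriction of $f$ to $(0,\rho)$ is constant or is one of the powers listed there. The test matrices below are to be padded with zeros to size $m\times n$, and scaled if necessary to have entries in $[0,\rho)$.

Let $B$ be a $(k-1)\times(k-1)$ SR$(\ep)$ matrix with entries in $[0,\rho)$. Insert a zero row just before and just after its first row, and adjoin a zero first column. After applying $f$, the minors on rows $\{1,2,4,\ldots,k+1\}$ and $\{2,3,4,\ldots,k+1\}$ are negatives of each other. The first equals $c_0\det(f[B]-c_0J)$. Hence
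\begin{equation}\label{Ezero}
c_0\det(f[B]-c_0J)=0.
\end{equation}

\smallskip\noindent\textbf{Case 1.} $f(x)=cx^\alpha$ on $(0,\rho)$, with $c\alpha\neq0$. As $B$ runs over the SSR$(\ep)$ matrices with entries in $(0,\rho)$, the matrix $f[B]$ runs over a non-empty open set. So \eqref{Ezero} gives $c_0=0$. It remains to exclude $\alpha<0$, which can occur only for $k\leq3$. Take $c=1$, and consider the TN matrices of rank $2$
\[
\begin{pmatrix}2&1\\1&1\\0&1\end{pmatrix}\quad(k=2),\qquad
\begin{pmatrix}3/2&1&1/2\\1&1&1\\1/2&1&3/2\\0&1&2\end{pmatrix}\quad(k=3).
\]
The image of the first has minors $2^\alpha-1<0$ and $1$. For the image of the second, the minor on rows $\{1,2,3\}$ is negative by \eqref{Ephi}. By the determinant formula in \eqref{E3}, the minor on rows $\{1,2,4\}$ is
\[
((3/2)^\alpha-1)(2^\alpha-1)-(1-2^{-\alpha})>0.
\]
So $\alpha>0$, and (b) holds.

\smallskip\noindent\textbf{Case 2.} $f\equiv c$ on $(0,\rho)$. If $c=c_0$, then (a) holds, so suppose $c\neq c_0$. Then $f[B]-c_0J=(c-c_0)\sgn[B]$. If $c_0\neq0$, then \eqref{Ezero} and Lemma~\ref{Lpatterns}(1) force $k-1>2r-1$, which is (d). If $c_0=0$, then $f=c\sgn$, and Lemma~\ref{Lpatterns}(3) forces $k=2$ or $k\geq2r-1$, which is (c). Finally, Lemma~\ref{Lpatterns}(2) shows that $c\sgn(x)$ fails $(1')$ when $k=2r-1\geq5$.
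\end{proof}

\section{Nonsingularity, and transforms of kernels}\label{S4}

We begin with nonsingularity.

\begin{proof}[Proof of Theorem~\ref{TC}]
The non-constant functions in Theorem~\ref{TA}(3) have the stated property by Lemma~\ref{Lsuff}, and constants do not. Suppose $f$ is not in that list. By Theorem~\ref{TA}, there is an admissible $(k+1)\times k$ matrix $A$ such that $f[A]$ has $k\times k$ minors of both signs.

Let $B_i$ be $A$ with row $i$ deleted. The matrices $B_i$ and $B_{i+1}$ differ in only one row. Since minors are linear in each row, the segment between them consists of admissible matrices. So all $B_i$ lie in one connected component of the open set of admissible $k\times k$ matrices. Any two points of this component are joined within it by a polygonal path along which one entry changes at a time. On each edge of such a path, $\det f[B]$ is an affine function of a single value $f(b_{ij})$, so it has the intermediate value property. Hence $\det f[B]=0$ for some admissible $B$.

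For the last assertion, von Neumann~\cite{vN} proved that the numbers
\[
N(x):=\sum_{j=0}^\infty\frac{2^{2^{\lfloor jx\rfloor}}}{2^{2^{j^2}}},\qquad x>0,
\]
are algebraically independent over $\mathbb Q$. The function $N$ is positive and strictly increasing. Let $A$ be any nonsingular matrix with positive entries, and replace each distinct entry $a$ by an indeterminate $T_a$. The determinant becomes a polynomial with integer coefficients, which is non-zero because its value at $T_a=a$ is $\det A$. Hence $\det N[A]\neq0$. But $N$ is not a multiple of a power on any interval, since $N(x)N(y)\neq N(\sqrt{xy})^2$ for $x\neq y$.
\end{proof}

To pass to kernels, we must realize a given matrix exactly as a submatrix of a kernel. Approximation is not enough, because $F$ may be discontinuous. The construction starts from the classical Gaussian smoothing of \cite{GK,Whitney}; related extension and approximation results for TP kernels appear in \cite{BGKP}.

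\begin{lemma}\label{Lextend}
Let $A$ be a $k\times k$ SSR$(\ep)$ matrix, and let $x_1<\cdots<x_k$ and $y_1<\cdots<y_k$ lie in $[0,1]$. There is an SSR$(\ep)$ kernel $K$ of infinite order on $[0,1]^2$ with $K(x_i,y_j)=a_{ij}$ for all $i,j\leq k$.
\end{lemma}

\begin{proof}
Continue $(x_i)$ and $(y_i)$ to strictly increasing real sequences. Put $\varphi_i(x):=e^{-\lambda(x-x_i)^2}$ and $\psi_i(y):=e^{-\lambda(y-y_i)^2}$. The $k\times k$ matrices $\Phi:=(\varphi_j(x_i))$ and $\Psi:=(\psi_j(y_i))$ tend to the identity as $\lambda\to\infty$. Fix $\lambda$ so large that $\Phi^{-1}A\Psi^{-T}$ is SSR$(\ep)$. Let $\mathcal B$ be a compact neighborhood of this matrix consisting of SSR$(\ep)$ matrices.

For a smooth kernel $K$ on $[0,1]^2$, let $M_j(K)$ be its $j\times j$ minor, viewed as a function of the $2j$ points, divided by the two Vandermonde determinants of these points. This is a determinant of divided differences. So it extends continuously to $[0,1]^{2j}$, and $K\mapsto M_j(K)$ is continuous from the $C^{2j}$ norm to the supremum norm.

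Up to positive factors, $\varphi_i(x)$ is the exponential $e^{2\lambda x_ix}$. A non-trivial combination of $j$ real exponentials has at most $j-1$ real zeros, counted with multiplicity. Hence, for $i_1<\cdots<i_j$, the generalized Vandermonde determinant $\det(\varphi_{i_a}(s_b))$ divided by $\prod_{a<b}(s_b-s_a)$ is positive on all of $[0,1]^j$, including at coincident points. The same holds for the $\psi_i$.

For $B\in\mathcal B$ and $l\geq k$, define
\[
K_B^l(x,y):=\sum_{i,j=1}^kb_{ij}\varphi_i(x)\psi_j(y)+\sum_{i=k+1}^lt_i\varphi_i(x)\psi_i(y),
\]
where $t_i$ is a non-zero number of sign $\ep_{i-1}\ep_i$. By the Cauchy--Binet formula,
\[
\ep_jM_j(K_B^k)>0\quad(j\leq k),\qquad\ep_jM_j(K_B^j)>0\quad(j>k).
\]
By compactness, the $j$th inequality persists for all $B\in\mathcal B$ when we add any kernel whose $C^{2j}$ norm is below a positive threshold. This threshold depends only on those $t_i$ with $i\leq j$.

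So we can choose $|t_{k+1}|,|t_{k+2}|,\ldots$ successively so small that the series $R(x,y):=\sum_{i>k}t_i\varphi_i(x)\psi_i(y)$ converges in every $C^j$ norm, with each tail below the relevant thresholds. Then $K_B^k+R$ is SSR$(\ep)$ of infinite order for every $B\in\mathcal B$. We may also make $R$ so small that
\[
B:=\Phi^{-1}\bigl(A-(R(x_i,y_j))_{i,j=1}^k\bigr)\Psi^{-T}\in\mathcal B.
\]
For this $B$, the kernel $K_B^k+R$ takes the prescribed values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
Lemma~\ref{Lsuff} gives (2)$\implies$(1). Assume (1). After increasing changes of variables we may suppose $X,Y\subseteq[0,1]$. By Lemma~\ref{Lextend}, every admissible $k\times k$ tuple is a restriction of a tuple of kernels allowed in (1). So Theorem~\ref{TA}(2) holds, and $F$ is as in Theorem~\ref{TA}(3).

Suppose $F$ depends on $x_\nu$ and $\ell_\nu<k$. Reversing the sign $\ep_k^{(\nu)}$ does not change the class of kernels in (1), so $F$ is also as in Theorem~\ref{TA}(3) for the modified pattern. By Lemma~\ref{Lsuff}, the two patterns produce $k\times k$ minors of opposite signs. This contradicts (1).
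\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} T.~Ando. Totally positive matrices. \emph{Linear Algebra Appl.}, 90:165--219, 1987.

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar. Totally positive kernels, P\'olya frequency functions, and their transforms. \emph{J. d'Analyse Math.}, 150:83--158, 2023.

\bibitem{Blumberg} H.~Blumberg. New properties of all real functions. \emph{Trans. Amer. Math. Soc.}, 24:113--128, 1922.

\bibitem{BG} L.~Bouthat and D.~Guillot. A finite-order characterization of entrywise positivity preservers. Preprint, arXiv:2608.15904, 2026.

\bibitem{CY} P.N.~Choudhury and S.~Yadav. Entrywise preservers of sign regularity. Preprint, arXiv:2509.17902, 2025.

\bibitem{DK} S.S.~Damase and A.~Khare. Multivariate transforms of total positivity. Preprint, arXiv:2411.03391, 2024.

\bibitem{FJ} S.M.~Fallat and C.R.~Johnson. \emph{Totally nonnegative matrices}. Princeton University Press, Princeton, 2011.

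\bibitem{FJS} S.M.~Fallat, C.R.~Johnson, and A.D.~Sokal. Total positivity of sums, Hadamard products and Hadamard powers: results and counterexamples. \emph{Linear Algebra Appl.}, 520:242--259, 2017.

\bibitem{FH} C.H.~FitzGerald and R.A.~Horn. On fractional Hadamard powers of positive definite matrices. \emph{J. Math. Anal. Appl.}, 61:633--642, 1977.

\bibitem{GK} F.R.~Gantmacher and M.G.~Krein. \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}. Revised edition, AMS Chelsea, Providence, 2002.

\bibitem{GD} C.~Grussler and T.~Damm. Efficient $k$-sign consistency verification of Hankel matrices via Schur polynomials. Preprint, arXiv:2602.08122, 2026.

\bibitem{Karlin} S.~Karlin. \emph{Total positivity. Vol.~I}. Stanford University Press, Stanford, 1968.

\bibitem{vN} J.~von Neumann. Ein System algebraisch unabh\"angiger Zahlen. \emph{Math. Ann.}, 99:134--141, 1928.

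\bibitem{Rudin} W.~Rudin. Positive definite sequences and absolutely monotonic functions. \emph{Duke Math. J.}, 26:617--622, 1959.

\bibitem{S30} I.J.~Schoenberg. \"Uber variationsvermindernde lineare Transformationen. \emph{Math. Z.}, 32:321--328, 1930.

\bibitem{S42} I.J.~Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.}, 9:96--108, 1942.

\bibitem{Whitney} A.M.~Whitney. A reduction theorem for totally positive matrices. \emph{J. d'Analyse Math.}, 2:88--92, 1952.

\end{thebibliography}
\end{document}
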